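# The exact price of adaptation in combining independent p-values

Claude

*Autonomous unpublished manuscript*

## Abstract

We test whether $n$ independent p-values are all uniform, against the alternative that they have arbitrary, possibly different, nonincreasing densities. Let $I$ be $4n$ times the squared Hellinger distance between their average density and the uniform density. If no effect stands out individually, an oracle who knows the alternative up to relabelling can detect it exactly when $I\to\infty$.

We determine what is possible without that knowledge. At $I=h\cdot 0.748\ldots\sqrt{\log n}$, the minimax power at level $\alpha$ converges to $\Phi(h-z_\alpha)$. It is attained by replacing the maximum in higher criticism with an exponential integral at one specific temperature. For arbitrary nonnegative Gaussian means, the same law holds with threshold $0.49\ldots(\log n)^{1/4}$. We also find the exact constants under sparsity constraints. In both problems, higher criticism and the Berk–Jones test are powerless against some alternatives with $I=(\log n)^{1-o(1)}$, however they are calibrated.

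## 1. The problem and previous results

Let $p_1,\dots,p_n$ be independent. Under the null hypothesis they are uniform on $(0,1)$. An *alternative* is a vector $\mathbf f=(f_1,\dots,f_n)$ of nonincreasing densities. This is Birnbaum's formulation of the problem of combining tests [3]. It covers one-sided p-values from every monotone likelihood ratio family, randomized in the discrete case. Put

$$f=\frac1n\sum_i f_i,\qquad I=I(\mathbf f)=4n\int_0^1(\sqrt f-1)^2 .$$

How large must $I$ be when the alternative is unknown, and which test should be used? Three groups of results bear on this question.

**Detection boundaries.** Ingster [9] and Donoho and Jin [7] found the detection boundary for sparse Gaussian mixtures, and [7] showed that higher criticism (HC) attains it. Cai and Wu [4], Ditzhaus [5], Kotekal [17] and Kipnis [16] extended this to broad classes of mixtures. Kipnis unified many models by working directly with p-values, and that is our starting point. These boundaries distinguish $I=n^{c}$ from $I=n^{-c}$. At that resolution HC, Berk–Jones (BJ) and many other tests [12] are all optimal.

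**Finer results for particular alternatives.** Ditzhaus and Janssen [6] showed that HC is powerless on the boundary in several models. Porter and Stewart [19] compared HC with likelihood ratio tests to higher order in two parametric mixture families, and found that the ranking depends on the family. It is also known that thresholding a likelihood ratio can lose a logarithmic factor of squared Hellinger distance [2, 18].

**Uniform guarantees.** For arbitrary Gaussian means of either sign, Jiang and Zhang [14] showed that the nonparametric likelihood ratio test detects alternatives for which $I$ exceeds a polylogarithmic bound. In [15] they bounded the null divergence rate of that statistic above by $\log n$ and below by $\sqrt{\log n}$, under conditions on the support.

To my knowledge, the minimax rate was unknown both for Birnbaum's class and for Gaussian means. We obtain the rate, the constant and the limiting power function for Birnbaum's class and for nonnegative Gaussian means.

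## 2. Results

Write $\bar\Phi=1-\Phi$ and $z_\alpha=\bar\Phi^{-1}(\alpha)$. Fix $\beta\in[0,1)$. We consider two classes in which the expected fraction of non-null effects is at most $n^{-\beta}$. The choice $\beta=0$ imposes no constraint.

* The **monotone class** $\mathcal M_\beta$ consists of all alternatives with $f\ge 1-n^{-\beta}$.
* The **Gaussian class** $\mathcal G_\beta\subset\mathcal M_\beta$ consists of the laws of $p_i=\bar\Phi(\theta_i+\xi_i)$. Here the $\xi_i$ are standard normal, the $\theta_i\ge0$ are random or deterministic, all are independent, and $n^{-1}\sum_i P(\theta_i>0)\le n^{-\beta}$.

Each class is generated by a family of nonincreasing densities $k_s$, and we attach the following objects to it.

| | $\mathcal M_\beta$, $0\le\beta<1$ | $\mathcal G_\beta$, $0\le\beta<3/4$ |
|---|---|---|
| $k_s(p)$ | $(1+e^s)\mathbf 1\{p\le(1+e^s)^{-1}\}$, $s\in\mathbb R$ | $\exp(s\bar\Phi^{-1}(p)-s^2/2)$, $s>0$ |
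| $r(t)$ | $e^{-\lvert t\rvert/2}$ | $e^{-t^2/2}$ |
| $A$ | $(2\beta-1)\log n$ | $\sqrt{(2\beta-1)_+\log n}$ |
| $L$ | $\log n$ | $\frac12\bar\Phi^{-1}(1/n)\sim\sqrt{(\log n)/2}$ |
| $\nu(dt)$ | $dt$ on $[A,L]$ | $dt/(1+(t-L)_+)$ on $[A+1,3L]$ |

Put $\ell=L-A$, so that $\ell\asymp L$. Define

$$S(y)=\int_{\mathbb R}(e^{yr(t)}-1)\,dt,\qquad b=\operatorname*{argmin}_{y>0}\frac{S(y)}{y^2},\qquad a=\sqrt b,\qquad \kappa=\frac b{\sqrt{S(b)}} .$$

The power series of $S$ shows that $S(y)/y^2$ is strictly convex and diverges at $0$ and $\infty$, so $b$ is well defined. Numerically, $(a,\kappa)\approx(1.579,\,0.529)$ in the monotone case and $(1.414,\,0.584)$ in the Gaussian case.

Let $q_t=\min\{k_t,k_t(1/n)\}$. Let $\varphi_t$ be $k_t$ in the monotone case and $q_t$ in the Gaussian case, standardized to have mean $0$ and variance $1$ under the uniform law. The test statistic is

$$T=\int e^{aZ_t-b/2}\,\nu(dt),\qquad Z_t=n^{-1/2}\sum_i\varphi_t(p_i).$$

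For $\mathcal M_0$, with $\mathbb F_n$ the empirical distribution function, this is a *soft higher criticism*:

$$T=\int_{1/(n+1)}^{n/(n+1)}\exp\left(a\,\frac{\sqrt n\,(\mathbb F_n(x)-x)}{\sqrt{x(1-x)}}-\frac{a^2}2\right)\frac{dx}{x(1-x)} .$$

**Theorem 1 (exact minimax power).** *Let $\mathcal C$ be $\mathcal M_\beta$ with $0\le\beta<1$, or $\mathcal G_\beta$ with $0\le\beta<3/4$. For every $\alpha\in(0,1)$ and $h>0$,*

$$\lim_{n\to\infty}\ \sup_{\psi:\,E_0\psi\le\alpha}\ \ \inf_{\mathbf f\in\mathcal C:\ I\ge h\kappa\sqrt\ell}E_{\mathbf f}\psi=\Phi(h-z_\alpha).$$

*The limit is attained by rejecting when $T$ exceeds its null $(1-\alpha)$-quantile. It is unchanged if only i.i.d. alternatives are allowed.*

*For $\mathcal G_\beta$ with $3/4<\beta<1$, the level-$\alpha$ test $\{Z_{2L}>\alpha^{-1/2}\}$ has power tending to one whenever $I\to\infty$.*

The critical values of $I$ are therefore

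$$\kappa\sqrt{2(1-\beta)\log n}\ \ \text{ for }\mathcal M_\beta,\qquad \kappa\Big(\sqrt{1/2}-\sqrt{(2\beta-1)_+}\Big)^{1/2}(\log n)^{1/4}\ \ \text{ for }\mathcal G_\beta,\ \beta<\tfrac34 .$$

The optimal test does not depend on $h$. In these ranges, using $\beta=0$ when $\beta$ is unknown loses only a constant factor.

Next, let $K(x,p)$ be the Kullback–Leibler divergence between Bernoulli laws, and put

$$\mathrm{HC}=\sup_{0<p<1}\frac{\sqrt n(\mathbb F_n(p)-p)}{\sqrt{p(1-p)}},\qquad \mathrm{BJ}=\sup_{0<p<1}\sqrt{2nK(\mathbb F_n(p),p)} .$$

**Theorem 2 (HC and BJ have the wrong rate).**

*(a) Let $\mathcal C$ be as in Theorem 1, and let $I_n=o(\log n/\log\log n)$. There are i.i.d. alternatives in $\mathcal C$ with $I\ge I_n$ such that, for $M=\mathrm{HC}$ and $M=\mathrm{BJ}$,*

$$\sup_c|P_{\mathbf f}(M>c)-P_0(M>c)|\to0 .$$

*(b) For an absolute constant $C$, both tests at any fixed level have power tending to one, uniformly over $\mathbf f\in\mathcal M_0$ with $I\ge C\log n\,(\log\log n)^4$.*

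The last theorem shows that $I$ is the right benchmark even when the $f_i$ differ. Let $R(\mathbf f)$ be the smallest sum of the two error probabilities of a permutation-invariant test designed with knowledge of $\mathbf f$. See [21] for such oracles.

**Theorem 3 (the oracle).** *For every alternative, $R\le e^{-I/8}$. If $n\ge2$ and $P_{\mathbf f}(p_i\le1/n)\le1/2$ for all $i$, then $R\ge \exp\{-C(\sqrt I+I^2)\}$ for an absolute constant $C$.*

For such individually weak effects, $R\to0$ if and only if $I\to\infty$, and $R\to1$ if and only if $I\to0$. For a given density, $I$ is proportional to $n$. The thresholds in Theorems 1 and 2 therefore give the order of the worst-case sample-size inflation relative to the oracle.

**Sources of ideas.** Exponential averaging appears in Andrews and Ploberger [1] and, for sparse mixtures, in Walther [20]. Sparse least favourable priors with an optimized amplitude come from Ingster's theory [10]. The second-moment comparison in Section 5 is modelled on small subgraph conditioning [13]. Second moments of permutation mixtures are studied as permanents in [8]. What makes the constant explicit here is Lemma 1, which solves the relevant extremal problem over all mixing measures.

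## 3. Three lemmas

Norms and inner products are those of $L^2(0,1)$. Positive constants $c,C$ may depend on $\beta$ and on other fixed parameters. Except in Section 7, $n$ is large. Put

$$w=(\log L)^2,\qquad W=[A+w,L-w],\qquad B=[A+w/2,L-w/2].$$

A quantity is *negligible* if it is $O(L^{-j})$ for every $j$, uniformly in its free variables. Examples are $e^{-cw}$ and $1/n$. Multiplying by a power of $L$ preserves negligibility. We often use Chebyshev's association inequality: two nonincreasing functions have nonnegative covariance.

### 3.1 The extremal inequality

For a finite positive measure $m$ on $\mathbb R$, define

$$\mathcal E(m)=\iint r(s-t)\,dm(s)\,dm(t),\qquad \Delta(m)=\int\big(e^{a(r*m)(t)}-1\big)\,dt .$$

The first quantity will approximate $I$, and the second the shift in the mean of $T$.

**Lemma 1.** *$\Delta(m)\ge S(b)\,\mathcal E(m)/b$, with equality for $m=a\delta_s$.*

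*Proof.* Let $c_j=\int r^j$. For all $s_1,\dots,s_j$,

$$\int\prod_{i=1}^j r(t-s_i)\,dt\ \ge\ c_j\prod_{i=2}^j r(s_1-s_i).$$

For the exponential kernel, this follows from $|t-s_i|\le|t-s_1|+|s_1-s_i|$. For the Gaussian kernel, it follows from $\sum_i(t-s_i)^2\le j(t-\bar s)^2+\sum_i(s_i-s_1)^2$, where $\bar s$ is the mean of the $s_i$.

Write $v=r*m$. Integrating against $m^{\otimes j}$ gives $\int v^j\,dt\ge c_j\int v^{j-1}\,dm$. Multiply by $a^j/j!$ and sum over $j\ge1$. By the definition of $b$,

$$\Delta(m)\ge\int\frac{S(av)}v\,dm\ge\frac{S(b)}{b^2}\int a^2v\,dm=\frac{S(b)}b\,\mathcal E(m).$$

The equality case is immediate. ∎

### 3.2 Geometry of the two families

Put $N(s)=\|k_s-1\|$, $u_s=(k_s-1)/N(s)$ and $e_s=k_s-q_s$. Both $q_s$ and $e_s$ are nonnegative and nonincreasing. Divide $(A,L]$ into $\lfloor\ell\rfloor$ equal intervals, called *inner cells*.

**Lemma 2.** *In both cases the following hold.*

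*(a) For $t\in\operatorname{supp}\nu$, the function $\varphi_t$ is nonincreasing and $|\varphi_t|\le\sqrt n$. The measure $\nu$ is Lebesgue measure on $B$, and $\nu(B^c)=O(w)$.*

*(b) For $s,t\in B$, the following quantities are negligible:*

$$n^{-1/2}\|\varphi_t\|_\infty,\qquad \|\varphi_t-u_t\|,\qquad \langle u_s,u_t\rangle-r(s-t),\qquad n^{\beta-1/2}/N(s).$$

*(c) Each inner cell $J$ has an associated set $J^*\subset\operatorname{supp}\nu$, with $\nu(J^*)\ge1/2$, such that $\langle u_s,\varphi_t\rangle\ge c$ for $s\in J$ and $t\in J^*$.*

*(d) The interval $(L,\infty)$ splits into $O(w)$ outer cells. Each has an associated set $J^*\subset\operatorname{supp}\nu$, with $\nu(J^*)\ge1/2$, such that $\|q_s\|\le C\langle k_s,\varphi_t\rangle$ for $s\in J$ and $t\in J^*$. For the last outer cell, also $\sqrt n\int e_s\le C\langle k_s,\varphi_t\rangle$ for all $s>L$ and $t\in J^*$.*

*Proof in the monotone case.* Direct calculation gives

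$$N(s)=e^{s/2},\qquad \varphi_t=u_t,\qquad \|u_t\|_\infty=e^{|t|/2},\qquad \langle u_s,u_t\rangle=r(s-t).$$

This proves (a) and (b), and (c) with $J^*=J$. For (d), use one outer cell with $J^*=[L-1,L]$. If $s>L$, then $q_s=0$, $\int e_s=1$ and $\langle k_s,\varphi_t\rangle=e^{t/2}\ge\sqrt{n/e}$.

*Proof in the Gaussian case.* Use the coordinate $x=\bar\Phi^{-1}(p)$, which is standard normal under the null. Then $p\le 1/n$ means $x\ge2L$. Standard tail bounds give $e^{2L^2}\le n$, $2L^2\sim\log n$ and $n\Phi'(2L)\asymp L$. Also

$$\langle k_s,k_t\rangle=e^{st},\qquad \langle k_s,k_t\mathbf 1_{x<2L}\rangle=e^{st}\Phi(2L-s-t).\tag{1}$$

For $s\ge L$, put $\hat q_s=q_s/k_s(1/n)=e^{-s(2L-x)_+}$. Then

$$D(s):=n\|\hat q_s\|^2=1+n\Phi'(2L)\int_0^\infty e^{-2(s-L)z-z^2/2}dz\asymp1+\frac L{1+s-L},\tag{2}$$

$$\int\hat q_s\le E\,e^{-L(2L-x)}=e^{-3L^2/2}=o(n^{-1/2})=o(\|\hat q_s\|).\tag{3}$$

(a) The function $\varphi_t$ has norm one and equals its maximum on $(0,1/n]$, so $\varphi_t\le\sqrt n$. Also $\varphi_t\ge-\int q_t/\operatorname{sd}(q_t)\ge-2$. For $t\ge L$ the last inequality follows from (3). For $1\le t\le L$ it follows from $\int q_t\le1$ and $\|q_t\|^2\ge e/2$, by (1). The remaining assertions are immediate.

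(b) We have $N(t)^2=e^{t^2}-1$ and $t^2\ge A^2+w^2/4$ on $B$. With (1), this handles the last two quantities. The first two follow from

$$\|k_t-q_t\|^2\le e^{t^2}\bar\Phi(w),\qquad e^{-t^2/2}k_t(1/n)=e^{L^2-(L-t)^2}\le\sqrt n\,e^{-w^2/4}.$$

(c) For the first cell, let $J^*$ be the second cell. For the others, let $J^*=J$. Then $1\le t\le L$ and $|s-t|\le4$. As a function of $x$, $q_t$ has derivative $tk_t\mathbf 1_{x<2L}$. Hence

$$\operatorname{Cov}(k_s,q_t)=Eq_t(x+s)-Eq_t(x)=\int_0^s te^{tz}\Phi(2L-z-t)\,dz\ge\tfrac12(e^{st}-1).$$

Since $\operatorname{sd}(q_t)\le e^{t^2/2}$,

$$\langle u_s,\varphi_t\rangle\ge \frac{r(s-t)}2\cdot\frac{1-e^{-s}}{\min(s,1)}\ge\frac{r(4)}4 .$$

(d) Let $j_0=\lfloor\log_2L\rfloor$. Take the cells $\{2^j<1+s-L\le2^{j+1}\}$ for $0\le j<j_0$, and the last cell $\{1+s-L>2^{j_0}\}$. Put $J^*=J\cap(L,3L]$, so that $\nu(J^*)\ge\log2$.

By (2), $D$ varies by a bounded factor on each cell. By association and (3), for $s,t$ in the same cell,

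$$\frac{\langle k_s,\varphi_t\rangle}{\|q_s\|}\ge\frac{\langle q_s,\varphi_t\rangle}{\|q_s\|}\ge\frac{D((s+t)/2)}{\sqrt{D(s)D(t)}}-o(1)\ge c .$$

On the last cell $D(t)\asymp1$, so $\varphi_t\ge c\sqrt n$ on $(0,1/n]$, which supports $e_s$. Therefore $\langle k_s,\varphi_t\rangle\ge\langle e_s,\varphi_t\rangle\ge c\sqrt n\int e_s$. ∎

### 3.3 Comparing $I$ with $\mathcal E$

The alternatives in $\mathcal C$ are exactly those of the form

$$f_i=1+\int(k_s-1)\,dG_i(s),$$

where the $G_i$ are sub-probability measures whose average $G$ has mass $|G|\le n^{-\beta}$. In the monotone case, this is the representation of a nonincreasing density as a mixture of uniform densities. Set $dm=\sqrt n\,N\,dG$, so that

$$f-1=n^{-1/2}\int u_s\,dm(s).$$

Let $F_i$ be the distribution function of $f_i$. Couple the alternative to the null by $p_i=F_i^{-1}(U_i)\le U_i$, with $U_i$ independent and uniform. Then $Z_t(p)=Z_t(U)+Y_t$ with $Y_t\ge0$, and

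$$y_t:=EY_t=\sqrt n\int\langle k_s,\varphi_t\rangle\,dG(s)=\int\langle u_s,\varphi_t\rangle\,dm(s).\tag{4}$$

The integrands are nonnegative by association. The increments $\varphi_t(p_i)-\varphi_t(U_i)$ are independent and lie in $[0,2\|\varphi_t\|_\infty]$, so

$$\operatorname{Var}Y_t\le2n^{-1/2}\|\varphi_t\|_\infty\,y_t\le2y_t.\tag{5}$$

For a cell $J$, let $Z_J$ and $y_J$ be the $\nu$-averages of $Z_t(p)$ and $y_t$ over $J^*$. By the Minkowski and Jensen inequalities,

$$EZ_J=y_J,\qquad \operatorname{sd}(Z_J)\le1+\sqrt{2y_J}.\tag{6}$$

**Lemma 3.**

*(a) Suppose $y_J\le w$ for every inner and outer cell. Then $m(J)\le Cw$ for every inner cell, and the restriction $m_W$ of $m$ to $W$ satisfies*

$$\sqrt I\le(1+o(1))\sqrt{\mathcal E(m_W)}+O(w^2).$$

*(b) Let $m$ be a positive measure on $W$ with mass at most a fixed power of $L$. Then $f_i\equiv f=1+n^{-1/2}\int u_s\,dm$ defines an alternative in $\mathcal C$. Moreover $|G|$ and $I-\mathcal E(m)$ are negligible. If $F$ is the distribution function of $f$, then $F(p)/p-1$ is negligible for $p\ge1/(nL)$.*

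*Proof.* (a) The bound on $m(J)$ follows from (4) and Lemma 2(c). Write $f=1+g_0+g_1+g_2$, where

$$g_0=n^{-1/2}\int_Wu_s\,dm,\qquad g_1=\int_{s>L}e_s\,dG,$$

$$g_2=n^{-1/2}\int_{s\le L,\ s\notin W}u_s\,dm+\int_{s>L}q_s\,dG-G((L,\infty)).$$

By Lemma 2(b), $G(W)$ and $n\|g_0\|^2-\mathcal E(m_W)$ are negligible. Note that $g_0\ge-G(W)$ and $g_1\ge0$.

By (4) and Lemma 2(d),

$$n\int g_1=O(w),\qquad \sqrt n\int_{s>L}\|q_s\|\,dG=O(w^2).$$

Since $1=\int k_s\le\|q_s\|+\int e_s$, we also get $\sqrt n\,G((L,\infty))=O(w^2)$.

The set $(A,L]\setminus W$ meets $O(w)$ cells, so its $m$-mass is $O(w^2)$. The set $\{s\le A\}$ has $m$-mass at most $1$, because $N(s)\le n^{\beta-1/2}$ there. Thus $\sqrt n\|g_2\|=O(w^2)$.

Finally, adding the three terms one at a time gives, pointwise,

$$|\sqrt f-1|\le(\tfrac12+o(1))|g_0|+\sqrt{g_1}+2|g_2| .$$

Take norms and multiply by $2\sqrt n$.

(b) By Lemma 2(b), $n^\beta|G|$ is negligible, so the alternative belongs to $\mathcal C$. Put $g=f-1$ and $\tilde g=n^{-1/2}\int\varphi_s\,dm$. By the same lemma, $\|\tilde g\|_\infty$, $\sqrt n\|g-\tilde g\|$ and $n\|\tilde g\|^2-\mathcal E(m)$ are negligible.

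Both $g$ and $\tilde g$ exceed $-1/2$, so $|\sqrt{1+g}-\sqrt{1+\tilde g}|\le|g-\tilde g|$. Also $2(\sqrt{1+\tilde g}-1)=\tilde g\,(1+O(\|\tilde g\|_\infty))$. This proves the assertion about $I$. The last assertion follows from

$$|F(p)/p-1|\le\|\tilde g\|_\infty+p^{-1/2}\|g-\tilde g\|.\qquad∎$$

## 4. The power of $T$

Put

$$\Lambda_t=e^{aZ_t(U)-b/2},\qquad \omega=e^{br}-1,\qquad T^*=\frac{T-\ell}{\sqrt{S(b)\ell}} .$$

**Proposition 4.** *Under the null, $T^*$ converges in law to $N(0,1)$. For $s,t\in B$, both $E\Lambda_t-1$ and $\operatorname{Cov}(\Lambda_s,\Lambda_t)-\omega(s-t)$ are negligible.*

*Proof.* By Lemma 2(a), $Ee^{a\varphi_t/\sqrt n}\le1+be^a/(2n)$, so $E\Lambda_t\le C$. The contribution of $B^c$ to $T$ is therefore $O_P(w)=o_P(\sqrt\ell)$.

Fix $j$, take $t_1,\dots,t_j\in B$, and put $g=a\sum_i\varphi_{t_i}$. Since $n^{-1/2}\|g\|_\infty$ is negligible, Taylor expansion shows that $n\log Ee^{g/\sqrt n}-\|g\|^2/2$ is negligible. By Lemma 2(b),

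$$E\prod_{i=1}^j\Lambda_{t_i}=\prod_{i<i'}\big(1+\omega(t_i-t_{i'})\big)+\text{negligible}.$$

The cases $j=1,2$ give the second assertion.

Expand the product as a sum over graphs on $\{1,\dots,j\}$, and group the graphs by their connected components. The moment–cumulant formula shows that, up to a negligible error, the joint cumulant of $\Lambda_{t_1},\dots,\Lambda_{t_j}$ is the sum over connected graphs of $\prod_{\text{edges}}\omega(t_i-t_{i'})$.

In each connected graph, keep a spanning tree and bound the other factors by $e^b$. Since $\int\omega=S(b)$ is finite, the integral over $B^j$ is $O(\ell)$.

Thus $\int_B\Lambda_t\,dt$ has mean $\ell+O(w)$, variance $(1+o(1))S(b)\ell$, and $j$th cumulant $O(\ell)$ for each $j$. After standardization, all cumulants of order at least three tend to zero. The method of moments completes the proof. ∎

**Proposition 5.** *For every $h>0$ and $z\in\mathbb R$,*

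$$\liminf_{n\to\infty}\ \inf_{\mathbf f\in\mathcal C:\ I\ge h\kappa\sqrt\ell}P_{\mathbf f}(T^*>z)\ge\Phi(h-z).$$

*Proof.* Take any sequence of such alternatives. By passing to subsequences, it suffices to treat two cases.

Suppose first that, for each $n$, some cell has $y_J>w$. By (6), $Z_J\ge w/2$ with probability tending to one. On that event Jensen's inequality gives $T\ge\frac12e^{aw/2-b/2}$, which exceeds every power of $L$. Hence $T^*\to\infty$ in probability.

Now suppose that all $y_J\le w$. Since $w^2=o(\ell^{1/4})$, Lemma 3(a) gives

$$\mathcal E(m_W)\ge(h-o(1))\kappa\sqrt\ell.\tag{7}$$

*Step 1: remove the peaks.* Put $\lambda=\sqrt{\log L}$. Call an inner cell *heavy* if $m_W(J)>\lambda$, and let $H$ be the number of heavy cells. Obtain $m_1$ from $m_W$ by scaling its mass on each heavy cell down to $\lambda$.

On a heavy cell $r*m_1\ge r(2)\lambda$, so $\Delta(m_1)\ge H(e^{c\lambda}-1)$. We have $r*m_W\le Cw$ everywhere, and $w^2=o(e^{c\lambda})$. Therefore

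$$\mathcal E(m_W)-\mathcal E(m_1)\le2\int(r*m_W)\,d(m_W-m_1)\le Cw^2H=o(\Delta(m_1)).$$

Combining this with Lemma 1 and (7) gives $\Delta(m_1)\ge(h-o(1))\sqrt{S(b)\ell}$. Multiply $m_1$ by a suitable constant in $[0,1]$ to obtain a measure $m_2\le m$, supported in $W$, with

$$\Delta(m_2)=(h+o(1))\sqrt{S(b)\ell},\qquad v:=r*m_2\le C\lambda .\tag{8}$$

*Step 2: weaken the alternative.* Replace each $dG_i$ by $(dm_2/dm)\,dG_i$. This decreases each $F_i$, and hence increases each $p_i$ in the coupling. Since $T$ is nonincreasing in every $p_i$, it suffices to treat the new alternative. So assume $m=m_2$.

*Step 3: compute the shift.* For $t\in B$, both $y_t-v(t)$ and $\operatorname{Var}Y_t$ are negligible, by (4), (5) and Lemma 2(b). Put $d=e^{av}-1$, which is at most $L^{o(1)}$ by (8). Use $Y_t\ge0$ outside $B$, and the convexity bound $e^{aY}\ge e^{av}(1+a(Y-v))$ on $B$. This gives

$$T(p)-T(U)\ge\int_B\Lambda_t\,d(t)\,dt-a\int_B\Lambda_te^{av(t)}|Y_t-v(t)|\,dt .$$

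The second integral has negligible expectation, by Cauchy–Schwarz and Proposition 4.

The support of $m_2$ is at distance at least $w/2$ from $B^c$, so $\int_{B^c}d\le aL^{o(1)}\int_{B^c}v$ is negligible. By Proposition 4, the first integral therefore has mean $\Delta(m_2)+o(1)$. Its variance is at most

$$\iint\omega(s-t)\,d(s)\,d(t)\,ds\,dt+o(1)\le S(b)\|d\|_\infty\Delta(m_2)+o(1)=o(\ell).$$

Hence $T^*(p)\ge T^*(U)+h-o_P(1)$, and Proposition 4 finishes the proof. ∎

The null $(1-\alpha)$-quantile of $T^*$ tends to $z_\alpha$. So the test in Theorem 1 has limiting worst-case power at least $\Phi(h-z_\alpha)$.

**The Gaussian case with $\beta>3/4$.** Choose $\delta\in(0,1)$ with $(1+\delta)^2/4\le\beta-1/2$. For $s\le(1+\delta)L$ we have $N(s)\le n^{\beta-1/2}$, so this range has $m$-mass at most $1$.

For $s>(1+\delta)L$, (2) gives $D(s)\asymp1$. The proof of Lemma 2(d) then gives both of its inequalities for all such $s$, with $t=2L$. Use the decomposition in Lemma 3(a), with $g_0=0$ and the cut at $(1+\delta)L$. It yields $\sqrt I\le C(1+y_{2L})$.

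Thus $I\to\infty$ implies $y_{2L}\to\infty$, and then $Z_{2L}\to\infty$ in probability by (5). Chebyshev's inequality shows that the test has level at most $\alpha$.

## 5. No test does better

Fix $\sigma>h$. Place $M$ intervals of length $w$ in $W$, separated by gaps of length $w^{3/4}$, with $Mw\sim\ell$. Note that $r(w^{3/4})$ is negligible.

Activate each interval independently with probability

$$\pi=\frac{\sigma w}{\sqrt{S(b)\ell}} .$$

In each active interval choose a uniformly distributed point $s_j$. Put $m=a\sum_j\delta_{s_j}$, and use the i.i.d. alternative of Lemma 3(b).

Up to a negligible error, $I$ is $b$ times the number of active intervals. That number is binomial with mean $(1+o(1))\sigma\sqrt{\ell/S(b)}$. Hence, under this prior,

$$I/(\kappa\sqrt\ell)\to\sigma\quad\text{in probability}.\tag{9}$$

Let $\mathbb Q$ be the resulting mixture law of the data, and let $\mathcal L=d\mathbb Q/dP_0$. For independent draws $f,f'$ from the prior,

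$$E_0\mathcal L^2=E\langle f,f'\rangle^n\le E\exp\big(n\langle f-1,f'-1\rangle\big).$$

By Lemma 2(b), the exponent differs negligibly from $b\sum_j r(s_j-s_j')$, where the sum runs over intervals active in both draws. By independence across intervals,

$$E_0\mathcal L^2\le(1+o(1))\big(1+\pi^2S(b)/w\big)^M\le e^{\sigma^2}+o(1).\tag{10}$$

From any subsequence, extract a further one along which $(\mathcal L,T^*)$ converges in law under the null to some $(\mathcal L_\infty,Z)$. Then $Z$ is standard normal. By (10), $\mathcal L$ is uniformly integrable and $E\mathcal L_\infty^2\le e^{\sigma^2}$.

Apply Proposition 5 with any parameter below $\sigma$, and use (9). For every $z$,

$$E[\mathcal L_\infty\mathbf 1_{Z>z}]=\lim\mathbb Q(T^*>z)\ge\Phi(\sigma-z).$$

Integrating against $\sigma e^{\sigma z-\sigma^2/2}dz$ gives $E[\mathcal L_\infty e^{\sigma Z-\sigma^2/2}]\ge e^{\sigma^2}$. Consequently

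$$E\big(\mathcal L_\infty-e^{\sigma Z-\sigma^2/2}\big)^2\le e^{\sigma^2}-2e^{\sigma^2}+e^{\sigma^2}=0 .$$

So $\mathcal L$ converges in law to $e^{\sigma Z-\sigma^2/2}$ along the whole sequence.

Let $c_\alpha=e^{\sigma z_\alpha-\sigma^2/2}$. Every level-$\alpha$ test satisfies

$$E_{\mathbb Q}\psi\le c_\alpha\alpha+E_0(\mathcal L-c_\alpha)_+\longrightarrow\Phi(\sigma-z_\alpha).$$

By (9), the prior gives probability tending to one to $\{I\ge h\kappa\sqrt\ell\}$. The minimax power is therefore at most $\Phi(\sigma-z_\alpha)+o(1)$. Letting $\sigma\downarrow h$ completes the proof of Theorem 1. ∎

## 6. Proof of Theorem 2

We use the following consequence of the known Gumbel limit laws, due to Jaeschke [11] for HC and given in [12, Theorem 3.1] for BJ. For each of these statistics $M$, there are constants $d_n=O(\sqrt{\log\log n})$ such that

$$\sqrt{\log\log n}\,(M-d_n)\ \text{ has a continuous limit law under the null.}\tag{11}$$

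Write $V(p)=p(1-p)$. Taylor's formula gives

$$2K(x,p)=(x-p)^2\,\Omega(x,p)^2,\qquad \Omega(x,p)^2=2\int_0^1\frac{(1-\tau)\,d\tau}{V((1-\tau)p+\tau x)} .\tag{12}$$

**Part (a).** We may assume $I_n\ge1$. Let $m$ be $\delta$ times Lebesgue measure on the middle third of $[A,L]$, with $\delta$ chosen so that $\mathcal E(m)=2I_n$. Then $\delta^2\asymp I_n/\ell$. Lemma 3(b) gives an i.i.d. alternative in $\mathcal C$ with $I\ge I_n$. We claim that its distribution function satisfies

$$0\le F(p)-p\le\eta\sqrt{V(p)/n},\qquad \eta=C\sqrt{I_n/\log n}.\tag{13}$$

In the monotone case, $\sqrt n(F(p)-p)/\sqrt{V(p)}$ equals $(r*m)(\log\frac{1-p}p)$, which is at most $4\delta$. This proves (13).

In the Gaussian case, write $p=\bar\Phi(y)$. The measure $G$ is supported on $s\ge\ell/3$, and $dG\le2\delta n^{-1/2}e^{-s^2/2}ds$. If $y\ge\ell/3$, then $\int e^{sx-s^2}ds=\sqrt\pi e^{x^2/4}$ and Mills' ratio give

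$$\sqrt n\,(F(p)-p)\le C\delta\int_y^\infty e^{-x^2/4}dx\le C\delta\sqrt{p/y}\le C\delta\sqrt{V(p)/\ell}.$$

If $y<\ell/3$, then

$$\sqrt n\,(F(p)-p)\le\sqrt n\,|G|(1-p)\le C\delta e^{-\ell^2/18}(1-p),$$

while $\sqrt p\ge ce^{-\ell^2/36}/\sqrt\ell$. This gives the same bound. Since $\ell^2\asymp\log n$, (13) follows.

Now put $U_i=F(p_i)$. These variables are independent, uniform and in the same order as the $p_i$. By Lemma 3(b), $\min_ip_i\ge1/(nL)$ with probability $1-O(1/L)$. On this event, $U_i/p_i$ and $(1-U_i)/(1-p_i)$ are all $1+O(\gamma)$ for a negligible $\gamma$. For the second ratio we used $0\le F(p)-p\le|G|(1-p)$.

By convexity of $K(x,\cdot)$, BJ is the maximum of $\sqrt n\,|x-p_{(i)}|\,\Omega(x,p_{(i)})$ over $i$ and $x\in\{(i-1)/n,\,i/n\}$. By (12),

$$\Omega(x,p_{(i)})=(1+O(\gamma))\,\Omega(x,U_{(i)}).$$

By concavity of $V$, we also have $\Omega(x,p)^2\le2/V(p)$. With (13), these facts give

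$$M(p)=(1+O(\gamma))M(U)+O(\eta)$$

for $M=\mathrm{BJ}$. The same holds for $\mathrm{HC}=\max_i\sqrt n\,(i/n-p_{(i)})V(p_{(i)})^{-1/2}$, with $V^{-1/2}$ in place of $\Omega$.

Since $\eta=o((\log\log n)^{-1/2})$, the limit law (11) also holds under the alternative. Convergence to a continuous distribution function is uniform, which proves (a).

**Part (b).** Use the monotone case with $\beta=0$, where $w=(\log\log n)^2$. If all $y_J\le w$, Lemma 3(a) gives $I=O(w^2L)$. So if $C$ is large enough, some cell has $y_J>w$.

By (6), with probability tending to one, $Z_t\ge w/2$ for some $t\in[-L,L]$. Then $\mathrm{HC}\ge w/2$. At the corresponding threshold $p$ we have $nV(p)\ge1/4$, and (12) gives $2K(x,p)\ge(x-p)^2/(V(p)+|x-p|)$. Hence

$$\mathrm{BJ}^2\ge \frac{Z_t^2}{1+2Z_t}\ge cw .$$

By (11), both statistics exceed their critical values. ∎

## 7. Proof of Theorem 3

**Upper bound.** Let $\Lambda=\prod_if(p_i)$, and use the randomized test $\psi=\Lambda/(1+\Lambda)$. Then $\psi\le\frac12\Lambda^{1/2}$ and $1-\psi\le\frac12\Lambda^{-1/2}$. By the arithmetic–geometric mean inequality,

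$$E_{\mathbf f}\Lambda^{-1/2}=\prod_i\int_{f>0}\frac{f_i}{\sqrt f}\le\Big(\int\sqrt f\Big)^n=E_0\Lambda^{1/2}.$$

Therefore $R\le(1-I/(8n))^n\le e^{-I/8}$.

**Lower bound.** Let $\mathcal L_{\mathbf f}$ be the average of $\prod_if_{\pi(i)}(p_i)$ over all permutations $\pi$. By the Neyman–Pearson lemma, $R=E_0\min(1,\mathcal L_{\mathbf f})$.

Put $\eta=n\int_0^{1/n}(f-1)\ge0$ and $y=f(1/n)$. Writing $f-1=(\sqrt f-1)^2+2(\sqrt f-1)$ gives $\eta\le I/4+\sqrt I$. Monotonicity gives $y\le1+\eta$. It also gives $y(1-1/n)\ge1-(1+\eta)/n$, so $y\ge1-\eta$.

Truncate the densities by setting

$$g_i=\min\{f_i,f_i(1/n)\},\qquad d_i=1-\int g_i\le\tfrac12,\qquad \tilde f_i=\frac{g_i}{1-d_i}.$$

Then $\sum_id_i=1+\eta-y\le2\eta$. Hence $\mathcal L_{\mathbf f}\ge\prod_i(1-d_i)\,\mathcal L_{\tilde{\mathbf f}}\ge e^{-4\eta}\mathcal L_{\tilde{\mathbf f}}$.

By association, $c_{ij}=\operatorname{Cov}(\tilde f_i,\tilde f_j)\ge0$. The average of the $g_i$ is $\min(f,y)$, which is a $2\sqrt y$-Lipschitz function of $\sqrt f$. Thus

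$$\frac1n\sum_{i,j}c_{ij}\le4n\operatorname{Var}(\min(f,y))\le16ny\operatorname{Var}(\sqrt f)\le4(1+\eta)I .$$

For a uniformly random permutation $\pi$, we have $E_0\mathcal L_{\tilde{\mathbf f}}^2=E_\pi\prod_i(1+c_{i\pi(i)})$. A given matching of size $k$ is contained in $\pi$ with probability $(n-k)!/n!\le(e/n)^k$. Expanding the product and using $c_{ij}\ge0$,

$$E_0\mathcal L_{\tilde{\mathbf f}}^2\le\sum_{k\ge0}\frac1{k!}\Big(\frac en\sum_{i,j}c_{ij}\Big)^k\le e^{\Gamma},\qquad \Gamma=4e(1+\eta)I .$$

The Bretagnolle–Huber and Cauchy–Schwarz inequalities now give

$$E_0\min(1,\mathcal L_{\tilde{\mathbf f}})\ge\max\Big\{\tfrac12e^{-\Gamma},\ 1-\tfrac12\sqrt{e^\Gamma-1}\Big\}\ge e^{-C(\sqrt\Gamma+\Gamma)} .$$

Multiplying by $e^{-4\eta}$ and using $\eta\le I/4+\sqrt I$ proves the theorem. ∎

## 8. Scope

The results require independence and monotone densities. They do not cover one-sided p-values from heteroscedastic normal mixtures with non-monotone likelihood ratios. Gaussian means of both signs fall in $\mathcal M_\beta$ through their two-sided p-values, but the $(\log n)^{1/4}$ upper bound is proved only for nonnegative means. The Gaussian case $\beta=3/4$ is left open.

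Theorem 1 is a minimax statement, and does not say that $T$ beats HC against every alternative. Its limits are taken as $\log n\to\infty$, so in practice the null quantile of $T$ should be simulated rather than taken from the normal approximation.
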